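\documentclass[a4paper, 11pt]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{mathtools}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{conv}{Convention}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
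\newcommand{\sR}{\mathsf{R}}
\newcommand{\Ar}{\mathsf{Ar}}
\newcommand{\Cyc}{\mathsf{Cyc}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Nil}{\mathsf{Nil}}
\newcommand{\Spc}{\mathsf{Spc}}

\newcommand{\Bcy}{\mathrm{B}^{\mathrm{cy}}}
\newcommand{\Bcof}{\mathrm{B}^{\mathrm{cof}}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\wS}{\mathrm{S}}

\DeclareMathOperator{\Conl}{Conl}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Germ}{Germ}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[The space of isolated invariant sets]
{The homotopy type of the space of isolated invariant sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
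We determine the homotopy type of Conley's space of isolated invariant sets
of discrete time dynamical systems, stabilized by contracting directions:
it is the cyclic nerve of the category of based finite complexes.
This yields a homotopy coherent Conley index.
We prove that each of its non-empty fibres is a Nil term of Waldhausen's algebraic $K$-theory of spaces.
In particular, we obtain the complete obstruction to stably removing
a family of isolated invariant sets with trivial index.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Conley index is useful because it survives deformations of the dynamical system.
In this paper, we find the universal stable invariant with this property,
for discrete time systems and for any number of parameters,
and we compute what the Conley index forgets.

We begin by recalling the existing theory.
Let $S$ be an isolated invariant set of a continuous map $f \colon \R^n \to \R^n$.
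In the formulation of Morita~\cite[\S 5]{Mor21}, the index rests on the following two facts:
\begin{itemize}
\item $S$ has arbitrarily small \emph{index neighbourhoods}.
These are the locally closed isolating neighbourhoods $E$ for which $f$ induces
a continuous self-map $f_E^+$ of the one-point compactification $E^+$.
\item The maps $f_E^+$ for different choices of $E$ are shift equivalent,
i.e.\ isomorphic in the Szymczak category.
\end{itemize}
The \emph{homotopy Conley index} of Szymczak~\cite{Szy95} and Franks--Richeson~\cite{FR00}
is the shift equivalence class of $f_E^+$ in the based homotopy category.
It is \emph{trivial} if some power of $f_E^+$ is null-homotopic.

The pairs $(f, S)$ form a topological space $\cI_n$, the \emph{space of isolated invariant sets},
which was introduced for flows by Conley~\cite{Con78} and Montgomery~\cite{Mon73}
(cf.\ Salamon~\cite{Sal85} and Definition~\ref{defn:space}).
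A path in $\cI_n$ is a continuation,
and a map $B \to \cI_n$ is a family of isolated invariant sets parametrized by $B$.
The continuation theorem says that the homotopy Conley index is constant on each path component.
This leaves two problems:
\begin{itemize}
\item Conley~\cite[Ch.~IV, \S 8]{Con78} asked how far the converse of the continuation theorem holds.
\item Morita~\cite[\S 1]{Mor21}, with Floer theory in view,
proposed to make the invariance under continuation homotopy coherent.
The index would then be defined on the space itself, and not just on its set of components.
\end{itemize}
Both are problems about the homotopy type of the space of isolated invariant sets.
Earlier work on the first one concerns flows.
Reineck~\cite{Rei92} continued gradient flows, under connectivity hypotheses,
to flows with the minimal number of critical points.
Mrozek--Reineck--Srzednicki~\cite{MRS00} refined the index by using the topology of the phase space.
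Jongeneel~\cite{Jon24} and Kvalheim~\cite{Kva25} treated asymptotically stable equilibria.
Families of attractors were studied through sheaf cohomology
by Dowling--Kalies--Vandervorst~\cite{DKV21}.

Now, let us state our results.
We allow ourselves to add contracting directions, which does not change the index,
and put $\cI = \hocolim_n \cI_n$.
Let $\Fin$ be the topological category of based finite CW complexes.
Its \emph{cyclic nerve} $\Bcy(\Fin)$, also known as its unstable topological Hochschild homology,
is the realization of the simplicial space whose $k$-simplices are the cycles of based maps
$X_0 \to X_1 \to \dots \to X_k \to X_0$.

\begin{mainthm}[Theorem~\ref{thm:cyclic}]\label{main:A}
There is a weak equivalence $\cI \simeq \Bcy(\Fin)$
which sends an isolated invariant set to an index map.
\end{mainthm}

Thus, the universal continuation invariant is the universal trace of the index map.
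For path components, the theorem replaces shift equivalence by the strong shift equivalence
of Williams~\cite{Wil73}, taken in the homotopy category.
Its main content lies in the higher homotopy, for it classifies families over every compact polyhedron.
If we use only diffeomorphisms (resp.\ homeomorphisms) of $\R^n$,
the answer is $\mathrm{O} \times \Bcy(\Fin)$ (resp.\ $\mathrm{Top} \times \Bcy(\Fin)$).
On the Hilbert cube, no stabilization is needed (cf.\ Section~\ref{sect:variants}).

A self-map $u \colon X \to X$ induces an automorphism $\varphi$ of its mapping telescope $T$.
Hence, Theorem~\ref{main:A} gives a map $\Conl \colon \cI \to \cT$
to the $\infty$-groupoid $\cT$ of based spaces with an automorphism.
This is a homotopy coherent Conley index (cf.\ Proposition~\ref{prop:classical}).
To describe its fibres, consider the finite retractive spaces over $T$
equipped with a $\varphi$-twisted self-map which is nilpotent up to homotopy.
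Their $K$-theory is the direct sum of Waldhausen's $A(T)$ and a spectrum $\bN(T, \varphi)$,
the \emph{Nil term}.

\begin{mainthm}[Theorem~\ref{thm:fibre}]\label{main:B}
If $(T, \varphi)$ is the index of an isolated invariant set,
the homotopy fibre of $\Conl$ over $(T, \varphi)$ is $\Omega^\infty \bN(T, \varphi)$.
\end{mainthm}

No hypothesis is made on $T$, and the index is not suspended.
Theorem~\ref{main:B} answers the stable, parametrized form of Conley's question in discrete time.
For the trivial index, known computations give the following
(cf.\ Section~\ref{sect:trivial}):
\begin{itemize}
\item The space $\cI^0$ of isolated invariant sets with trivial index
is a connected infinite loop space.
Its homotopy groups are torsion,
and $\pi_1$ and $\pi_2$ are infinite-dimensional $\mathbb{F}_2$-vector spaces.
\item A family over a compact polyhedron $B$ whose members have trivial index can be stably removed
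if and only if one class in the generalized cohomology group $\bN(\ast)^0(B)$ vanishes.
Every class occurs.
\item The homotopy coherent Conley index does not even determine
the fixed point index of a family.
\end{itemize}
We give no bound on the number of contracting directions that have to be added,
and we do not treat flows.

The proof of Theorem~\ref{main:A} has three steps.
An explicit cut-off turns an isolated invariant set into an attractor with a marked sink.
The space of such attractors is covered by open sets indexed by trapping regions,
and the trapping regions of a fixed attractor form a contractible poset.
Finally, a map of finite complexes factors through a trapping region in a stably unique way.
Theorem~\ref{main:B} is deduced from a product theorem
for the cyclic nerve of a cocartesian fibration (Theorem~\ref{thm:product}).

\begin{rmk}
Several ideas come from elsewhere.
Wagoner (cf.\ \cite{Wag99}) built a complex out of strong shift equivalences of matrices.
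Boyle--Schmieding~\cite{BS19} showed that, for matrices over a ring $R$,
the gap between shift equivalence and strong shift equivalence is governed by $NK_1(R)$.
Theorem~\ref{main:B} is a non-linear, space level analogue of their result.
The plan of its proof follows Waldhausen's treatment of simple maps~\cite[\S 3]{Wal85}.
The last step of Theorem~\ref{thm:nil} is the trace property of the $K$-theory of endomorphisms,
known from the work of Nikolaus and Harpaz--Nikolaus--Saunier (cf.\ \cite{HNS24}).
Contracting a complex by taking meets is familiar from affine buildings and from Bestvina~\cite{Bes99}.
The pair $(T, \varphi)$ is a variant of the mapping torus index of Weilandt~\cite{Wei18}.
\end{rmk}

\subsection*{Outline of the paper}
Part~1 uses only classical homotopy theory.
In Section~\ref{sect:families}, we define $\cI$.
In Section~\ref{sect:attractors}, we replace it by a space of attractors and decompose the latter.
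In Section~\ref{sect:cyclic}, we prove Theorem~\ref{main:A}.
In Section~\ref{sect:variants}, we treat invertible systems and the Hilbert cube.

Part~2 uses $\infty$-categories.
In Section~\ref{sect:index}, we define $\Conl$.
In Section~\ref{sect:product}, we prove the product theorem,
from which Theorem~\ref{main:B} is derived in Section~\ref{sect:nil}.
In Section~\ref{sect:trivial}, we specialize to the trivial index.
In Appendix~\ref{append:models}, we compare the models of the cyclic nerve used in the two parts.

\begin{conv}
Topological spaces need not be Hausdorff.
They are replaced by their singular complexes when we form realizations and homotopy colimits.
We write $N^\circ$ for the interior of $N$.

Let $(X_n \to Y_n)_n$ be a map of sequences of spaces.
A \emph{lifting problem} is a map $D^k \to Y_n$ $(k \geqslant 0)$
with a lift to $X_n$ over $\partial D^k$.
Suppose that every lifting problem, after increasing $n$,
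is homotopic through lifting problems to one whose lift extends over $D^k$.
Then $\hocolim X_n \to \hocolim Y_n$ is a weak equivalence.
We use this standard criterion without further comment.
\end{conv}

\part{The space of isolated invariant sets}

\section{Families of isolated invariant sets}\label{sect:families}

In this section, $X$ is a locally compact separable metrizable space.

\begin{defn}
Let $f$ be a continuous partial self-map on $X$, and let $N \subset \Dom f$ be compact.
We write $\Inv_f(N)$ for the union of the full orbits $(x_i)_{i \in \Z}$ contained in $N$.
If $S = \Inv_f(N)$ lies in $N^\circ$, we say that $N$ \emph{isolates} $S$,
and that $S$ is an \emph{isolated invariant set}. It may be empty.
\end{defn}

Since $N$ is compact, $\Inv_f(N)$ is compact and coincides with the invariant part in \cite[\S 5]{Mor21}.

\begin{lem}\label{lem:segments}
For every neighbourhood $V$ of $\Inv_f(N)$, there exists $m \in \N$ such that
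$x_0 \in V$ for every orbit segment $x_{-m}, \dots, x_m$ in $N$,
of $f$ or of any map sufficiently close to $f$ on $N$.
\end{lem}
\begin{proof}
Otherwise, a diagonal subsequence of longer and longer segments converges
to a full orbit of $f$ in $N$ with $x_0 \notin V^\circ$.
\end{proof}

Give $C(X, X)$ the compact-open topology.
By Lemma~\ref{lem:segments}, the maps $f$ for which a given $N$ is isolating form an open set.
Moreover, if $N$ and $N'$ isolate the same set for $f$, they do so for all maps near $f$
(take $V = N \cap N'$).

\begin{defn}\label{defn:space}
\leavevmode
\begin{enumerate}
\item Let $\cI(X)$ be the set of pairs $(f, S)$,
where $f \in C(X, X)$ and $S$ is an isolated invariant set of $f$.
We give it the topology for which the local sections $f \mapsto (f, \Inv_f(N))$
of the projection to $C(X, X)$ are open embeddings.
\item Put $\cI_n = \cI(\R^n)$.
We define the \emph{stabilization} $\cI_n \to \cI_{n+1}$ by
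$(f, S) \mapsto (f \times 0, S \times \{ 0 \})$, and put $\cI = \hocolim_n \cI_n$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:families}
Let $B$ be a compact metrizable space.
Continuous maps $B \to \cI(X)$ correspond bijectively to pairs $(f, S)$,
where $f$ is a continuous self-map of $B \times X$ over $B$
and $S$ is an isolated invariant set of $f$.
\end{lem}
\begin{proof}
Suppose that $N$ isolates $S$ in $B \times X$, and let $b \in B$.
Take a compact neighbourhood $N'$ of the fibre $S_b$ with $\{ b \} \times N' \subset N^\circ$.
For $b'$ near $b$, we have $\{ b' \} \times N' \subset N$ and $S_{b'} \subset N'^\circ$.
Hence $N'$ isolates $S_{b'}$, and $b \mapsto (f_b, S_b)$ is continuous.

Conversely, let $b \mapsto (f_b, S_b)$ be continuous.
There are finitely many compact sets $B_j \subset B$ whose interiors cover $B$,
and compact sets $N_j$ isolating $S_b$ for all $b \in B_j$. Then
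\begin{equation}\label{eq:patch}
N = \{ (b, x) \mid \text{$x \in N_j$ for every $j$ with $b \in B_j^\circ$} \}
\end{equation}
is compact and isolates $\bigcup_b \{ b \} \times S_b$.
\end{proof}

We call such a pair a \emph{family over $B$}. For $n \geqslant 1$, put
\[
L = \{ x \in \R^n \mid x_1 \leqslant 1 \}, \qquad H = \R^n \smallsetminus L.
\]
Note that $0 \in L^\circ$.
Let $\cI'_n \subset \cI_n$ consist of the pairs $(g, S)$ with $g|_L = 0$ and $S \subset H$.
These subspaces are preserved by the stabilization.

\begin{lem}\label{lem:germs}
There are zigzags of weak equivalences $\cI'_n \simeq \cI_n$ compatible with the stabilization.
They preserve the conjugacy class of the germ of the map along the invariant set.
\end{lem}
\begin{proof}
Define a simplicial set $\Germ(X)$ as follows.
A $k$-simplex is a continuous partial self-map of $\Delta^k \times X$ over $\Delta^k$
with an isolated invariant set $S$.
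Two of them are identified if they have the same $S$ and agree near $S$.

The map $\Sing \cI'_n \to \Germ(H)$ is a trivial Kan fibration.
Indeed, take a germ over $\Delta^k$ and a compatible family over $\partial \Delta^k$.
If $N \subset \Delta^k \times H$ is a small enough compact neighbourhood of $S$,
they define, together with the zero map, a continuous map on the closed set
\[
N \cup (\partial \Delta^k \times \R^n) \cup (\Delta^k \times L).
\]
It extends to $\Delta^k \times \R^n$ by Tietze's theorem.
In the same way, $\Sing \cI_n \to \Germ(\R^n)$ is a trivial Kan fibration.
The homeomorphism $H \cong \R^n$ that replaces $x_1$ by $\log (x_1 - 1)$
identifies the two targets and commutes with the stabilization.
\end{proof}

\section{Based attractors}\label{sect:attractors}

\begin{defn}
Let $g \colon \R^n \to \R^n$ be a continuous map with $g|_L = 0$.
A \emph{trapping region} is a compact set $K$ with $0 \in K$ and $g(K) \subset K^\circ$.
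In this case, we call
\[
A = \Inv_g(K) = \bigcap_{j \in \N} g^j(K)
\]
a \emph{based attractor}.
We write $\cA_n \subset \cI_n$ for the space of these pairs $(g, A)$.
\end{defn}

A full orbit in $K \smallsetminus L^\circ$ lies in $K^\circ \cap H$, because $g(L) = \{ 0 \}$.
Hence $K \smallsetminus L^\circ$ is isolating.
It isolates the set $S$ of points of $A$ whose forward orbits never reach $0$.
We obtain continuous maps
\[
r \colon \cA_n \to \cI'_n, \qquad r(g, A) = (g, S),
\]
which commute with the stabilization.

\begin{lem}\label{lem:eventual}
Let $G$ be a continuous self-map on a locally compact metrizable space.
Let $K$ be a compact set such that $G^i(K) \subset K^\circ$ for all $i \geqslant m$,
where $m \geqslant 1$.
Then, there is a compact set $K' \supset K$ with $G(K') \subset K'^\circ$ and $\Inv_G(K') = \Inv_G(K)$.
\end{lem}
\begin{proof}
Put $K_0 = K$.
Inductively, choose a compact neighbourhood $K_{i+1}$ of $G(K_i)$
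inside the open set $G^{-(m-i-1)}(K^\circ)$.
The set $K' = K_0 \cup \dots \cup K_{m-1}$ satisfies $G(K') \subset K'^\circ$ and $G^{2m}(K') \subset K$.
\end{proof}

\begin{prop}\label{prop:attractors}
The maps $r$ induce a weak equivalence $\hocolim_n \cA_n \to \hocolim_n \cI'_n$.
\end{prop}
\begin{proof}
Take a lifting problem, i.e.\ a family $(g, S)$ in $\cI'_n$ over $D^k$
with a lift $(g, A)$ over $\partial D^k$.
After a homotopy, we may assume that the lift is given over a closed collar $C$ of $\partial D^k$.
We work in the total space $D^k \times \R^n$ and omit the parameter from the notation.
Thus, $0$ stands for the zero section, and $L$ for $D^k \times L$.

\emph{Step 1. The cut-off.}
Applying \eqref{eq:patch} to trapping regions,
we obtain a compact neighbourhood $K$ of $A$ in $C \times \R^n$
with $g(K) \subset K$ and $\Inv_g(K) = A$.
Choose $N_0 \subset H$ which isolates $S$ and whose part over $C$ lies in $K$. Then
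\[
N = N_0 \cup (K \smallsetminus L^\circ)
\]
also isolates $S$. Choose continuous functions with values in $[0,1]$ as follows:
\begin{itemize}
\item $\rho$ on $D^k \times \R^n$ is $1$ near $S$ and over $\partial D^k$,
and is $0$ outside $N_0 \cup (C \times \R^n)$.
\item $\sigma$ on $\R$ is $1$ on $J = [-1/2, 1/2]$, and is $0$ on $[1, \infty)$.
\item $\chi$ on $\R^n$ is $1$ on $H$, and $\chi(0) = 0$.
\item $\alpha$ on $[0,1]$ is $0$ on $[0, 1/3]$, and is $1$ on $[2/3, 1]$.
\item $\beta$ on $[0,1]$ is $1$ on $[1/3, 2/3]$, and $\beta(0) = \beta(1) = 0$.
\end{itemize}
Define a family of self-maps on $\R^n \times \R$ by
\[
G(x, w) = \bigl( \alpha(t) g(x), \ \beta(t) \chi(g(x)) \bigr), \qquad t = \rho(x) \sigma(w).
\]
It vanishes on $L \times \R$, and it agrees with $g \times 0$ on $\rho^{-1}(1) \times J$.
We claim the following:
\begin{equation}\label{eq:survive}
\text{if $x \in N$ and $G^2(x, w) \neq 0$, then $g(x) \in N$ and $G(x, w) \in \{ g(x) \} \times \R$.}
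\end{equation}
Put $G(x, w) = (x', w')$.
Since $G(x', w') \neq 0$, we have $x' \in H$, $\rho(x') > 0$, and $w' < 1$.
From $x' = \alpha(t) g(x) \in H$, we get $g(x) \in H$ and $t > 1/3$.
Thus $\beta(t) = w' < 1$, which forces $t > 2/3$ and $x' = g(x)$.
Over $C$, we have $g(x) \in K \cap H \subset N$.
Elsewhere, $\rho(g(x)) > 0$ gives $g(x) \in N_0$. This proves \eqref{eq:survive}.

\emph{Step 2. The attractor.}
Take $m$ as in Lemma~\ref{lem:segments} for $N$ and the neighbourhood $\rho^{-1}(1)$ of $S$.
Choose a compact neighbourhood $V \subset N$ of $S$
such that $\rho = 1$ on $g^j(V)$ for $0 \leqslant j \leqslant m$.
Take $l > m$ as in Lemma~\ref{lem:segments} for $N$ and $V^\circ$.
Put $Z_j = G^{-j}(0)$. Since $G$ vanishes near $0$, we have $Z_j \subset Z_{j+1}^\circ$.

Let $(x_j, w_j)_{j \geqslant 0}$ be a $G$-orbit starting in $V \times J$.
Suppose that $i \geqslant l$ and $(x_i, w_i) \notin Z_{l+1}$.
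By \eqref{eq:survive}, $x_0, \dots, x_{i+l}$ is a $g$-orbit segment in $N$.
Hence $x_i \in V^\circ$, and $\rho(x_j) = 1$ for all $j \leqslant i$.
The latter implies $w_1 = \dots = w_i = 0$. Therefore,
\[
G^i(V \times J) \subset (V^\circ \times \{ 0 \}) \cup Z_{l+1} \qquad (i \geqslant l).
\]
Again by \eqref{eq:survive}, all these orbits stay in the compact set
\[
W = (N \times [-1, 1]) \cup G(N \times [-1, 1]) \cup \{ 0 \}.
\]
Choose a compact neighbourhood $P \subset Z_{l+2}$ of $W \cap Z_{l+1}$,
and put $K^\ast = (V \times J) \cup P$.
Then $G^i(K^\ast) \subset (K^\ast)^\circ$ for $i \geqslant l+2$.
By Lemma~\ref{lem:eventual}, $A^\ast = \Inv_G(K^\ast)$ is a family of based attractors over $D^k$.

A full orbit in $K^\ast$ that never reaches $0$ avoids $P$.
It thus lies in $V \times J$, where $G = g \times 0$.
It follows that $r(G, A^\ast) = (G, S \times \{ 0 \})$.

\emph{Step 3. The boundary.}
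Over $\partial D^k$, we have $G = g \times 0$ on $\R^n \times J$.
Let us verify that $A^\ast = A \times \{ 0 \}$ there.
A non-zero full orbit in $K^\ast$ avoids $P$ at all sufficiently negative times.
At those times it lies in $V \times J \subset K \times J$,
so it is a full orbit of $g \times 0$ in $K \times \{ 0 \}$.
This shows $A^\ast \subset A \times \{ 0 \}$.
Conversely, a non-zero full orbit $(x_i)$ in $A$ lies in $K \cap H \subset N$
at all sufficiently negative times, and hence in $V$ at all sufficiently negative times.
Each $(x_i, 0)$ then belongs to $G^j(K^\ast) \subset K^\ast$ for large $j$.
This shows $A \times \{ 0 \} \subset A^\ast$.

The linear homotopy from $g \times 0$ to $G$ is constant near $S \times \{ 0 \}$.
Over $\partial D^k$, it is constant on $\R^n \times J$.
It is therefore a homotopy of lifting problems, starting at the stabilization of the given one.
At its end, the lift extends over $D^k$ as $(G, A^\ast)$.
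\end{proof}

We next cover $\cA_n$ by open sets. We use the following result.

\begin{thm}[{Lurie~\cite[Thm.~A.3.1]{Lur17}}]\label{thm:svk}
Let $p \mapsto Y_p$ be an order-preserving map from a poset to the open subsets of a topological space $Y$.
If the poset $\{ p \mid y \in Y_p \}$ is weakly contractible for every $y \in Y$,
then $\hocolim_p Y_p \to Y$ is a weak equivalence.
\end{thm}

\begin{defn}
Let $\cP_n$ be the set of pairs $p = (U, K)$ with $0 \in U \subset K \subset \R^n$,
where $U$ is open and $K$ is a compact polyhedron.
We declare $(U, K) \leqslant (U', K')$ if $U \subset U'$ and $K' \subset K$. Put
\[
U_p = U, \qquad X_p = K / (K \cap L), \qquad
\cO(p) = \{ g \in C(\R^n, \R^n) \mid g|_L = 0, \ g(K) \subset U \}.
\]
\end{defn}

We regard $\cO(p)$ as an open subset of $\cA_n$ via $g \mapsto (g, \Inv_g(K))$.
If $p \leqslant p'$ and $g \in \cO(p)$, then $g(K) \subset K' \subset K$,
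so that $\Inv_g(K) = \Inv_g(K')$.
Hence $\cO(p) \subset \cO(p')$ in $\cA_n$.

\begin{prop}\label{prop:cover}
The inclusion and the restriction give weak equivalences
\[
\cA_n \longleftarrow \hocolim_{p \in \cP_n} \cO(p)
\longrightarrow \hocolim_{p \in \cP_n} \Map_\ast(X_p, U_p).
\]
\end{prop}
\begin{proof}
By Tietze's theorem, each $\cO(p) \to \Map_\ast(X_p, U_p)$ is a trivial Serre fibration.
By Theorem~\ref{thm:svk}, it remains to see that
$\cP(g, A) = \{ p \mid (g, A) \in \cO(p) \}$ is weakly contractible.
It is non-empty: given a trapping region $K_0$ for $A$,
take a polyhedral neighbourhood $K \subset K_0$ of $g(K_0)$, and put $U = K^\circ$.

Let $F$ be a non-empty finite subposet of $\cP(g, A)$.
Let $W_0$ be the union of the sets $K$, and $U_0$ the intersection of the sets $U$, over $(U, K) \in F$.
We have $g(W_0) \subset W_0^\circ$.
Since each sequence $g^j(K)$ decreases to $A \subset U_0$, we have $g^m(W_0) \subset U_0$ for some $m$.
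For $0 \leqslant j < m$, choose inductively a compact polyhedral neighbourhood $W_{j+1}$ of $g(W_j)$
inside $W_j^\circ \cap g^{-(m-j-1)}(U_0)$.
All the $W_j$ are trapping regions for $A$, and $W_m \subset U_0$.
Define order-preserving maps $F \to \cP(g, A)$ by
\[
a_j(U, K) = (U \cap W_j^\circ, K \cap W_j), \qquad
b_j(U, K) = (U \cap W_{j+1}^\circ, K \cap W_j).
\]
Then $a_j \geqslant b_j \leqslant a_{j+1}$.
Since $a_0$ is the inclusion and $a_m$ is constant, the inclusion of $F$ is null-homotopic.
\end{proof}

\section{The cyclic nerve}\label{sect:cyclic}

Let $\Fin$ be a small full topological category of based finite CW complexes
which contains every homeomorphism type and all the spaces $X_p$.
A \emph{bimodule} is an enriched functor $M$ from $\Fin^{\mathrm{op}} \times \Fin$ to simplicial sets.

\begin{defn}\label{defn:cyclic-classical}
For a bimodule $M$, let $\Bcy(\Fin; M)$ be the realization of
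\[
[k] \mapsto \coprod_{X_0, \dots, X_k}
\Map_\ast(X_0, X_1) \times \dots \times \Map_\ast(X_{k-1}, X_k) \times M(X_k, X_0).
\]
The $i$-th face removes $X_i$ by composition, and the degeneracies insert identities.
The \emph{cyclic nerve} is $\Bcy(\Fin) = \Bcy(\Fin; \Map_\ast)$.
\end{defn}

The functor $\Bcy(\Fin; -)$ preserves weak equivalences and homotopy colimits.

Define a stabilization $\cP_n \to \cP_{n+1}$ by
$(U, K) \mapsto (U \times (-1, 1), K \times [-1, 1])$.
Order $\cP = \coprod_n \cP_n$ by declaring $p \leqslant p'$
if an iterated stabilization of $p$ (possibly $p$ itself) is at most $p'$ in some $\cP_n$.
Thus, $\hocolim_{\cP} \simeq \hocolim_n \hocolim_{\cP_n}$.
The inclusions make $U_p$ covariant on $\cP$, and the projections make $X_p$ contravariant.
Proposition~\ref{prop:cover} is compatible with these structures.
For $p \leqslant p'$, the quotient map $q_p \colon U_p \to X_p$ equals the composite
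$U_p \to U_{p'} \to X_{p'} \to X_p$. Hence the bimodules
\[
M_p(X, Y) = \Map_\ast(X, U_p) \times \Map_\ast(X_p, Y)
\]
map compatibly to $\Map_\ast(X, Y)$ by $(u, v) \mapsto v q_p u$.

\begin{lem}\label{lem:factorization}
For $X, Y \in \Fin$, the map $\hocolim_{p \in \cP} M_p(X, Y) \to \Map_\ast(X, Y)$
is a weak equivalence.
\end{lem}
\begin{proof}
Both sides make sense for any based space $Y$, and preserve based homotopy equivalences.
We may thus replace $Y$ by an open subset of some $\R^m$, with base point $0$.

Let $\cV_n$ be the space of pairs $(u, v)$,
where $u \colon X \to \R^n$ is a based map, $v \colon \R^n \to \R^m$ is a continuous map vanishing on $L$,
and $vu(X) \subset Y$.
For $p = (U, K) \in \cP_n$, the conditions $u(X) \subset U$ and $v(K) \subset Y$
define an open subset $\cV(p)$ of $\cV_n$.
The restriction $\cV(p) \to M_p(X, Y)$ is a trivial Serre fibration by Tietze's theorem.
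For a fixed $(u, v)$, the poset $\{ p \mid (u, v) \in \cV(p) \}$ is non-empty.
Given finitely many of its elements $(U, K)$,
choose a compact polyhedral neighbourhood $W$ of $u(X)$ contained in all the sets $U$. Then
\[
(U, K) \geqslant (W^\circ, K) \leqslant (W^\circ, W)
\]
contracts them within the poset.
By Theorem~\ref{thm:svk}, $\hocolim_{\cP_n} \cV(p) \simeq \cV_n$.
Stabilize $\cV_n$ by $(u, v) \mapsto ((u, 0), v \circ \mathrm{pr})$.
It remains to prove that composition induces a weak equivalence
$\hocolim_n \cV_n \to \Map_\ast(X, Y)$.

Take a lifting problem.
It consists of a family of based maps $c \colon D^k \times X \to Y$
and a family $(u, v)$ over $\partial D^k$ with $vu = c$.
Choose $\delta > 0$ so that $Y$ contains the closed ball of radius $\delta$ about $0$.
Let $\Sigma \subset D^k \times X$ be the compact set where $|c| \geqslant \delta$.
Since $v|_L = 0$, the first coordinate $u_1$ is greater than $1$
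on the part of $\Sigma$ over $\partial D^k$.
Extend $u$ to a family of based maps over $D^k$.
Adding to $u_1(b, x)$ a large multiple of $\operatorname{dist}(b, \partial D^k) \, |c(b, x)|$,
we can arrange that $u_1 > 1$ on all of $\Sigma$.
Choose a continuous function $\lambda \colon \R \to [0,1]$
which is $0$ on $(-\infty, 1]$ and $1$ on $u_1(\Sigma)$.
Define $v' \colon \R^n \times \R^m \to \R^m$ by $v'(x, y) = \lambda(x_1) y$.

We deform the lifting problem in $\cV_{n+m}$ in two stages, each with parameter $s \in [0,1]$:
\begin{itemize}
\item Keep $c$, and use the lift $((u, sc), v \circ \mathrm{pr})$ over $\partial D^k$.
\item Use $(1 - s + s \lambda(u_1)) \, c$ over $D^k$,
and its lift $((u, c), (1-s) \, v \circ \mathrm{pr} + s v')$ over $\partial D^k$.
\end{itemize}
In the second stage, the values stay in $Y$, since $c$ is changed only where $|c| < \delta$.
The final lift $((u, c), v')$ is defined over all of $D^k$.
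\end{proof}

\begin{thm}\label{thm:cyclic}
There is a zigzag of weak equivalences $\cI \simeq \Bcy(\Fin)$.
The component corresponding to $(f, S)$ contains a self-map of a finite complex
which is shift equivalent to $f_E^+$, where $E$ is any index neighbourhood of $S$.
\end{thm}
\begin{proof}
A $k$-simplex of $\Bcy(\Fin; M_p)$ is a chain $X_p \to X_0 \to \dots \to X_k \to U_p$.
Composition gives a map $\Bcy(\Fin; M_p) \to \Map_\ast(X_p, U_p)$, natural in $p$.
It is a weak equivalence, because inserting $\id_{X_p}$ is an extra degeneracy.
Now, Lemma~\ref{lem:germs}, Propositions~\ref{prop:attractors} and \ref{prop:cover},
and Lemma~\ref{lem:factorization} give
\begin{align*}
\cI &\simeq \hocolim_n \cA_n
\simeq \hocolim_{p \in \cP} \Map_\ast(X_p, U_p)
\simeq \hocolim_{p \in \cP} \Bcy(\Fin; M_p) \\
&\simeq \Bcy \Bigl( \Fin; \hocolim_{p \in \cP} M_p \Bigr)
\simeq \Bcy(\Fin).
\end{align*}

Let us follow $(f, S)$ through the zigzag.
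By Lemma~\ref{lem:germs} and the case $k = 0$ in the proof of Proposition~\ref{prop:attractors},
it corresponds to a based attractor $(g, A)$
such that the germ of $r(g, A)$ is conjugate to that of $(f \times 0, S \times \{ 0 \})$.
Take $p = (U, K) \in \cP(g, A)$.
The vertex $X_p \xrightarrow{\id} X_p \xrightarrow{g} U_p$ of $\Bcy(\Fin; M_p)$
shows that $(g, A)$ corresponds to the self-map $q_p g$ of $X_p$.
This self-map is $g_{E'}^+$ for the index neighbourhood $E' = K \smallsetminus L$.

By the two facts from \cite[\S 5]{Mor21} recalled in the introduction,
the shift equivalence class of $g_{E'}^+$ depends only on the conjugacy class of the germ.
For $f \times 0$, we can compute it with the index neighbourhood $E \times [-1, 1]$.
The resulting map factors through $E^+$, and the composite in the other order is $f_E^+$.
Hence it is shift equivalent to $f_E^+$.
\end{proof}

\section{Invertible systems and the Hilbert cube}\label{sect:variants}

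\begin{defn}
Let $\cG_n$ be either the group of homeomorphisms of $\R^n$ with the compact-open topology,
or the group of diffeomorphisms with the weak $C^\infty$ topology.
Let $\cI_n^{\cG}$ be the pullback of $\cI_n$ along $\cG_n \to C(\R^n, \R^n)$.
We stabilize $\cG_n$ and $\cI_n^{\cG}$ by taking the product with $w \mapsto w/2$.
\end{defn}

The homotopy colimit of the spaces $\cG_n$ is $\mathrm{Top}$ in the first case,
and $\mathrm{O}$ in the second.

\begin{thm}
We have $\hocolim_n \cI_n^{\cG} \simeq (\hocolim_n \cG_n) \times \Bcy(\Fin)$.
\end{thm}
\begin{proof}
The maps $\cI_n \to \cI_{n+1}$ given by the product with $w \mapsto \lambda w$
are homotopic to each other for $0 \leqslant \lambda < 1$.
We may therefore stabilize $\cI_n$ with $\lambda = 1/2$.
It suffices to solve lifting problems for $\cI_n^{\cG} \to \cG_n \times \cI_n$.

Take families $h$ in $\cG_n$ and $(f, S)$ in $\cI_n$ over $D^k$
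such that $e = f - h$ vanishes over $\partial D^k$. Let $N$ isolate $S$.
In the smooth case, replace $e$ by a close mollification in the variable of $\R^n$.
This is a homotopy of lifting problems, since $N$ stays isolating along the linear homotopy.
For $a, b \in \R$ and $0 < \lambda < 1$, define H\'enon-like self-maps on $\R^n \times \R^n$ by
\[
\widetilde{h}(x, y) = (h(x) + a y', y'), \qquad
\widetilde{f}(x, y) = (f(x) + a \lambda y, y'), \qquad
y' = \lambda y + b e(x).
\]
The map $\widetilde{h}$ belongs to $\cG_{2n}$, and $\widetilde{h} - \widetilde{f} = ((ab - 1) e(x), 0)$.
Move $(a, b, \lambda)$ linearly from $(0, 0, 1/2)$ to $(1/\varepsilon, 0, \varepsilon^2)$,
and then to $(1/\varepsilon, \varepsilon, \varepsilon^2)$.
On the first segment, $N \times [-1, 1]^n$ isolates $S \times \{ 0 \}$ for $\widetilde{f}$.
On the second segment, $\widetilde{f}$ tends to $f \times 0$ uniformly on $N \times [-1, 1]^n$
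as $\varepsilon \to 0$, so this set stays isolating if $\varepsilon$ is small.
We have $\widetilde{h} = \widetilde{f}$ over $\partial D^k$ throughout, and over $D^k$ at the end.
\end{proof}

\begin{prop}
For the Hilbert cube $Q = [-1, 1]^{\N}$, we have $\cI(Q) \simeq \Bcy(\Fin)$.
\end{prop}
\begin{proof}
Let $\cI''_n \subset \cI([-1, 1]^n)$ consist of the pairs whose map takes values in $(-1, 1)^n$.
As in Lemma~\ref{lem:germs}, $\Sing \cI''_n \to \Germ((-1, 1)^n)$ is a trivial Kan fibration.
Hence $\hocolim_n \cI''_n \simeq \cI$.
Let $\iota_n \colon [-1, 1]^n \to Q$ and $\pi_n \colon Q \to [-1, 1]^n$
be the inclusion and the projection.
Map $\cI''_n$ to $\cI(Q)$ by $(f, S) \mapsto (\iota_n f \pi_n, \iota_n(S))$.

Take a lifting problem $(f, S)$, and let $N$ isolate $S$.
For large $m \geqslant n$ and for $c < 1$ close to $1$,
the family $f' = c \, \iota_m \pi_m f \iota_m \pi_m$ is so close to $f$
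that $N$ stays isolating along the linear homotopy.
Over $\partial D^k$, this homotopy consists of scalar multiples of $f$, so it lifts to $\cI''_n$.
Its end lifts to $\cI''_m$ over $D^k$.
\end{proof}

\part{The fibres of the Conley index}

\section{The homotopy coherent Conley index}\label{sect:index}

From now on, categories and colimits are understood in the sense of $\infty$-categories~\cite{Lur09}.
We write $\sD^\simeq$ for the maximal subgroupoid of $\sD$.
We put $\Ar(\sD) = \Fun([1], \sD)$, with source and target functors $s$ and $t$.
A \emph{$\Z$-category} is a small category with an action of $\Z$, whose generator is denoted by $\tau$.
Let $\Lambda_k$ be $\Z \times [k]$ with the lexicographic order and the action $\tau(m, j) = (m+1, j)$.
These posets form a cosimplicial $\Z$-category, all of whose structure maps are cofinal.

\begin{defn}\label{defn:cycles}
Let $\sD$ be a $\Z$-category.
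\begin{enumerate}
\item Let $\Cyc_k(\sD) = \Fun_{\Z}(\Lambda_k, \sD)$ be the category of equivariant functors.
We call its objects \emph{cycles}, and put $\Bcy(\sD) = |\Cyc_\bullet(\sD)^\simeq|$.
\item Let $\Bcof(\sD)$ be the realization of the simplicial subspace of those cycles $d$
that are cofinal functors.
This means that $\colim_i \Map(x, d_i) \simeq \ast$ for every $x \in \sD$.
\end{enumerate}
\end{defn}

The category $\Lambda_k$ is free on a graph on which $\Z$ acts freely.
Hence a cycle is the same as a chain $d_0 \to \dots \to d_k \to \tau d_0$.
The simplicial operators preserve and reflect cofinality (\cite[Prop.~4.1.1.3]{Lur09}),
so $\Bcof(\sD)$ is a union of components of $\Bcy(\sD)$.

Let $\Spc_\ast$ be the category of based spaces.
Let $\sC \subset \Spc_\ast$ consist of the finite ones, with the trivial action.
By Theorem~\ref{thm:cyclic} and Lemma~\ref{lem:models}, we have $\cI \simeq \Bcy(\sC)$.
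Put $\cT = \Fun(B\Z, \Spc_\ast)^\simeq$.
We write its points as $(T, \varphi)$, where $\varphi$ is the action of $\tau^{-1}$.

\begin{defn}
Taking the colimit over $\Lambda_k$ gives maps $\Cyc_k(\sC)^\simeq \to \cT$.
By cofinality, they are compatible with the simplicial operators.
We call the induced map
\[
\Conl \colon \cI \simeq \Bcy(\sC) \to \cT
\]
the \emph{homotopy coherent Conley index}.
\end{defn}

A self-map $u \colon X \to X$ is sent to its mapping telescope $T$,
with the automorphism $\varphi$ induced by $u$.

\begin{prop}\label{prop:classical}
The equivalence class of $\Conl(f, S) = (T, \varphi)$ determines the homotopy Conley index of $(f, S)$.
The latter is trivial if and only if $T$ is contractible.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:cyclic}, both indices are computed from one self-map $u \colon X \to X$
of a finite complex.
Let $u' \colon X' \to X'$ be another one, and suppose that $(T, \varphi) \simeq (T', \varphi')$.
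Since $X$ is finite, $[X, T'] = \colim [X, X']$, and similarly with the roles exchanged.
Going far enough in these colimits, we can represent the equivalence and its inverse
by maps $a \colon X \to X'$ and $b \colon X' \to X$ with
$au \simeq u'a$, $bu' \simeq ub$, $ba \simeq u^m$, and $ab \simeq u'^m$.
This is a shift equivalence in the homotopy category.
In particular, if $T$ is contractible, a power of $u$ is null-homotopic.
Conversely, a telescope of null-homotopic maps is contractible.
\end{proof}

For $(T, \varphi) \in \cT$, let $\sC_{/T}$ be the category of based finite spaces over $T$.
The action on $T$ makes it a $\Z$-category.

\begin{lem}\label{lem:fibre}
The fibre of $\Conl$ over $(T, \varphi)$ is $\Bcof(\sC_{/T})$.
\end{lem}
\begin{proof}
Colimits of spaces are stable under base change, so we can compute the fibre in each simplicial degree.
A cycle in $\sC_{/T}$ is a cycle $d$ in $\sC$ with an equivariant map $\colim d \to T$.
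For $X \in \sC_{/T}$, we have $\colim_i \Map_{/T}(X, d_i) \simeq \Map_{/T}(X, \colim d)$.
These spaces are all contractible if and only if $\colim d \to T$ is an equivalence
(for the `only if' part, take $X = S^0$).
\end{proof}

\section{A product theorem for cocartesian fibrations}\label{sect:product}

Let $p \colon \sE \to \sD$ be an equivariant functor of $\Z$-categories which is a cocartesian fibration.
Let $\ell \colon \sE \to \sE_\infty$ be the localization at the cocartesian morphisms.
It is again equivariant.
By \cite[Cor.~3.3.4.3]{Lur09}, it exhibits $\sE_\infty$ as the colimit over $x \in \sD$
of the fibres $\sE_x$.

\begin{thm}\label{thm:product}
The functors $p$ and $\ell$ induce an equivalence
\[
\Bcy(\sE) \times_{\Bcy(\sD)} \Bcof(\sD) \simeq \Bcof(\sD) \times \Bcy(\sE_\infty).
\]
\end{thm}

We need a lemma on the poset $\Ar(\Lambda_k) = \{ (i, j) \mid i \leqslant j \}$,
on which $\Z$ acts diagonally.

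\begin{lem}\label{lem:building}
$\Bcy(\Ar(\Lambda_k))$ is contractible.
\end{lem}
\begin{proof}
It is the simplicial subset of the nerve of $\Ar(\Lambda_k)$ consisting of the chains
$q_0 \leqslant \dots \leqslant q_l$ with $q_l \leqslant \tau q_0$.
The poset has binary meets.
Given a finite subcomplex, choose $c$ and $m$
such that $c \leqslant q \leqslant \tau^m c$ for all its vertices $q$.
Put $h_j(q) = q \wedge \tau^j c$. Then $h_0$ is constant and $h_m$ is the inclusion.
For a chain as above, we have
\[
h_j(q_0) \leqslant \dots \leqslant h_j(q_i) \leqslant h_{j+1}(q_i)
\leqslant \dots \leqslant h_{j+1}(q_l) \leqslant \tau h_j(q_0).
\]
Thus, the usual simplicial homotopy from $h_j$ to $h_{j+1}$ stays in $\Bcy(\Ar(\Lambda_k))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
We construct a self-map $\theta$ of $\Cyc_\bullet(\sE)^\simeq$,
which transports a cycle once around its image in $\sD$.

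Every morphism of $\sE$ factors, uniquely up to contractible choice,
as a cocartesian morphism followed by a morphism in a fibre.
The middle object defines an equivariant functor $\mu \colon \Ar(\sE) \to \sE$.
It sends $\id_e$ to $e$, and satisfies $p\mu \simeq pt$ and $\ell\mu \simeq \ell s$.
The rule $e \mapsto \mu \circ \Ar(e)$ is a simplicial map
\[
\Cyc_\bullet(\sE)^\simeq \to \Fun_{\Z}(\Ar(\Lambda_\bullet), \sE)^\simeq.
\]
Define cosimplicial maps $\delta_0, \delta_1 \colon \Lambda_\bullet \to \Ar(\Lambda_\bullet)$
by $\delta_0(i) = (i, i)$ and $\delta_1(i) = (\tau^{-1} i, i)$.
The composite of the above map with $\delta_0^\ast$ is the identity.
Let $\theta$ be its composite with $\delta_1^\ast$. We have natural equivalences
\begin{equation}\label{eq:theta}
p \circ \theta(e) \simeq p \circ e, \qquad
\ell \circ \theta(e) \simeq \ell \circ e \circ \tau^{-1}.
\end{equation}

Let us prove that $|\theta|$ is homotopic to the identity.
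After realization, $\delta_0^\ast$ and $\delta_1^\ast$ are natural transformations
\[
\colim_{[k]} \Fun_{\Z}(\Ar(\Lambda_k), -)^\simeq \to \Bcy(-)
\]
of functors on all $\Z$-categories.
By the Yoneda lemma, the space of such transformations is $\lim_{[k]} \Bcy(\Ar(\Lambda_k))$.
It is contractible by Lemma~\ref{lem:building}.
Hence $|\delta_0^\ast| \simeq |\delta_1^\ast|$, as required.

Let $Y_k \subset \Cyc_k(\sD)^\simeq$ be the space of cofinal cycles,
and let $X_k \subset \Cyc_k(\sE)^\simeq$ be its inverse image.
By \eqref{eq:theta}, the map $(p, \ell)$ factors as
\[
X_\bullet \to \colim \bigl( X_\bullet \xrightarrow{\theta} X_\bullet \xrightarrow{\theta} \cdots \bigr)
\to Y_\bullet \times \Cyc_\bullet(\sE_\infty)^\simeq,
\]
where the second map is $e \mapsto (pe, \ell e \tau^m)$ on the $m$-th term.
We have just seen that the first map is an equivalence after realization.
It suffices to prove that the second map is an equivalence over each $d \in Y_k$.

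For an equivariant cocartesian fibration $\sE' \to \Lambda_k$,
let $\Gamma(\sE')$ be its space of equivariant sections.
A section consists of $k+1$ objects and $k+1$ morphisms in the fibres.
Filtered colimits of categories commute with finite limits, with $\Ar(-)$, and with $(-)^\simeq$.
Hence $\Gamma$ preserves filtered colimits along functors that preserve cocartesian morphisms.

The fibre of $X_k$ over $d$ is $\Gamma(d^\ast \sE)$.
On this fibre, $\theta$ is induced by the endomorphism of $d^\ast \sE$ given on the fibres by
\[
\sE_{d(i)} \xrightarrow{\tau^{-1}} \sE_{d(\tau^{-1} i)} \xrightarrow{\text{transport}} \sE_{d(i)}.
\]
Applying $\tau^m$ to the $m$-th term identifies the sequential colimit along this endomorphism
with $\colim_m \sE_{d(\tau^m i)}$.
Since $m \mapsto d(\tau^m i)$ is cofinal in $\sD$,
the functor $\ell$ maps this colimit by an equivalence to $\sE_\infty$.
Therefore,
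\[
\colim_\theta \Gamma(d^\ast \sE) \simeq \Gamma(\Lambda_k \times \sE_\infty)
= \Cyc_k(\sE_\infty)^\simeq. \qedhere
\]
\end{proof}

\begin{cor}\label{cor:target}
For every $\Z$-category $\sD$, the map
$(s, t) \colon \Bcy(\Ar(\sD)) \to \Bcy(\sD) \times \Bcy(\sD)$
is an equivalence over $\Bcy(\sD) \times \Bcof(\sD)$.
\end{cor}
\begin{proof}
The functor $t$ is a cocartesian fibration, and its cocartesian morphisms are those inverted by $s$.
The functor $s$ has the fully faithful left adjoint $x \mapsto \id_x$,
so it is the localization at these morphisms. Apply Theorem~\ref{thm:product}.
\end{proof}

\section{The Nil term}\label{sect:nil}

Let us recall some facts on $K$-theory (Waldhausen~\cite[\S\S 1.3--1.5]{Wal85}, Barwick~\cite{Bar16}).
Let $\sR$ be a pointed category with finite colimits.
Its $\wS_\bullet$-construction has $\wS_n \sR \simeq \Fun([n-1], \sR)$,
the category of sequences $Y_1 \to \dots \to Y_n$.
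The $0$-th face divides by $Y_1$, and the $j$-th face omits $Y_j$ for $j \geqslant 1$.
The connective spectrum $\bK(\sR)$ satisfies
$\Omega^\infty \Sigma \bK(\sR) \simeq |(\wS_\bullet \sR)^\simeq|$.
The \emph{additivity theorem} says that $\bK(F) \simeq \bK(F') + \bK(F'')$
for every cofibre sequence $F' \to F \to F''$ of functors preserving finite colimits.
It implies that taking the entries gives an equivalence $\bK(\wS_n \sR) \simeq \bK(\sR)^n$.

\begin{defn}
Let $\sR$ be a pointed $\Z$-category with finite colimits.
\begin{enumerate}
\item A cycle $d$ in $\sR$ is \emph{nilpotent} if $d_0 \to \tau^m d_0$ is null-homotopic for some $m$.
Let $\Nil_k(\sR) \subset \Cyc_k(\sR)$ be the full subcategory of nilpotent cycles.
\item Let $\bN(\sR)$ be the fibre of the map $\bK(\Nil_0(\sR)) \to \bK(\sR)$ induced by $d \mapsto d_0$.
\end{enumerate}
\end{defn}

A cycle is nilpotent if and only if it is cofinal.
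Indeed, nilpotence makes the transition maps of $\Map(x, d_i)$ eventually null-homotopic,
and the converse follows by taking $x = d_0$.
Thus, $\Nil_k(\sR)$ consists of the cycles whose colimit in $\operatorname{Ind}(\sR)$ is zero.
In particular, it is closed under finite colimits.

\begin{thm}\label{thm:nil}
For every pointed $\Z$-category $\sR$ with finite colimits,
we have $\Bcof(\sR) \simeq \Omega^\infty \bN(\sR)$.
\end{thm}
\begin{proof}
Mapping spaces in $\wS_n \sR$ are finite limits of mapping spaces in $\sR$.
Hence a cycle in $\wS_n \sR$ is nilpotent if and only if all its entries are.
In other words, $\Nil_k(\wS_n \sR) \simeq \wS_n \Nil_k(\sR)$.

\emph{Step 1. The simplicial space $\Bcof(\wS_\bullet \sR)$ is a group object.}
It is contractible in degree $0$.
The functor $\wS_n \sR \to \sR$, $Y \mapsto Y_1$ is a cocartesian fibration,
with transport given by pushout.
The colimit of its fibres is the fibre $\wS_{n-1} \sR$ over the terminal object $0$,
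and the localization functor is the $0$-th face.
If the cycle $Y_1$ is nilpotent, then $Y_j$ is nilpotent if and only if $Y_j / Y_1$ is.
Theorem~\ref{thm:product} therefore gives
\[
\Bcof(\wS_n \sR) \simeq \Bcof(\sR) \times \Bcof(\wS_{n-1} \sR).
\]
By induction, this is the Segal condition.
The shear map of the resulting monoid is
$(Y_1, Y_2) \colon \Bcof(\wS_2 \sR) \to \Bcof(\sR)^2$,
which is an equivalence by Corollary~\ref{cor:target}.

It follows that $\Bcof(\sR) \simeq \Omega |\Bcof(\wS_\bullet \sR)|$.
We realize in the $\wS_\bullet$-direction first.
Since $\Omega^\infty$ preserves realizations of connective spectra (\cite[Prop.~1.4.3.9]{Lur17}), we get
\[
\Bcof(\sR) \simeq \Omega \, |\Omega^\infty \Sigma \bK(\Nil_\bullet(\sR))|
\simeq \Omega^\infty |\bK(\Nil_\bullet(\sR))|.
\]

\emph{Step 2. We have $|\bK(\Nil_\bullet(\sR))| \simeq \bN(\sR)$.}
The functors $d \mapsto (d_0, \dots, d_k)$ induce a simplicial map
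$\bK(\Nil_k(\sR)) \to \bK(\sR)^{k+1}$. Let $\bN_k$ be its fibre, so that $\bN_0 = \bN(\sR)$.
The target is the \v{C}ech nerve of $\bK(\sR) \to 0$, whose realization is zero.
It thus suffices to prove that the iterated degeneracy $\bN_0 \to \bN_k$ is an equivalence for every $k$.

Let $\sigma \colon \Nil_0(\sR) \to \Nil_k(\sR)$ be the iterated degeneracy,
and let $v$ be the restriction to the $0$-th vertex. We have $v\sigma = \id$.
The cycles with $d_0 = 0$ form a copy of $\wS_k \sR$; let $\iota$ be its inclusion into $\Nil_k(\sR)$.
The maps $d_0 \to d_j$ define a natural transformation $\sigma v \to \id$.
Its cofibre is $\iota c$, where $c(d) = (d_1/d_0 \to \dots \to d_k/d_0)$.
We have $c\iota = \id$, $c\sigma = 0$, and $v\iota = 0$. By the additivity theorem,
\[
(\sigma, \iota) \colon \bK(\Nil_0(\sR)) \oplus \bK(\wS_k \sR) \to \bK(\Nil_k(\sR))
\]
is an equivalence with inverse $(v, c)$.
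Decompose $\bK(\sR)^{k+1}$ into the diagonal and the last $k$ factors.
Then $\bK(\Nil_k(\sR)) \to \bK(\sR)^{k+1}$ becomes the direct sum of
$\bK(\Nil_0(\sR)) \to \bK(\sR)$ and the equivalence $\bK(\wS_k \sR) \to \bK(\sR)^k$.
Hence $\sigma$ induces $\bN_0 \simeq \bN_k$.
\end{proof}

\begin{defn}
For $(T, \varphi) \in \cT$, let $\sR(T)$ be the category of retractive spaces $T \to Y \to T$
such that $Y$ is obtained from $T$ by attaching finitely many cells.
It is a pointed $\Z$-category with finite colimits.
We put $\bN(T, \varphi) = \bN(\sR(T))$.
\end{defn}

By definition, $\bK(\sR(T))$ is Waldhausen's $A(T)$.
For the role of twisted Nil terms in the $A$-theory of mapping tori, see Kirstein--Kremer~\cite{KK24}.

\begin{thm}\label{thm:fibre}
If the fibre of $\Conl$ over $(T, \varphi)$ is non-empty,
it is equivalent to $\Omega^\infty \bN(T, \varphi)$.
\end{thm}
\begin{proof}
Put $\sD = \sC_{/T}$. By Lemma~\ref{lem:fibre}, the fibre is $F = \Bcof(\sD)$.
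Since it is non-empty, there is a cofinal cycle $d \colon \Lambda_0 \to \sD$.
Let $F' \subset \Bcy(\Ar(\sD))$ be the union of the components lying over $F \times F$.
By Corollary~\ref{cor:target},
\begin{equation}\label{eq:first}
(s, t) \colon F' \simeq F \times F.
\end{equation}

We compute $F'$ in a second way.
The functor $s \colon \Ar(\sD) \to \sD$ is a cocartesian fibration,
whose cocartesian morphisms are the pushout squares.
They are inverted by the equivariant functor
\[
q \colon \Ar(\sD) \to \sR(T), \qquad q(X \to Y) = T \sqcup_X Y.
\]
Let us verify that $q$ is the localization at these morphisms,
i.e.\ that $\colim_i \sD_{d_i/} \to \sR(T)$ is an equivalence.
Take $Y, Y' \in \sD_{d_i/}$.
Since $d_i$ and $Y$ are finite and $\colim_j d_j = T$, we have
\begin{align*}
\colim_j \Map_{d_j/}(d_j \sqcup_{d_i} Y, d_j \sqcup_{d_i} Y')
&\simeq \colim_j \Map_{d_i/}(Y, d_j \sqcup_{d_i} Y') \\
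&\simeq \Map_{d_i/}(Y, T \sqcup_{d_i} Y') \\
&\simeq \Map_{T/}(T \sqcup_{d_i} Y, T \sqcup_{d_i} Y'),
\end{align*}
where all maps are over $T$. Thus, the functor is fully faithful.
It is essentially surjective by induction on the number of cells,
because an attaching map into $T \sqcup_{d_i} Y$ factors through some $d_j \sqcup_{d_i} Y$.

If $X \to Y$ is a cycle in $\Ar(\sD)$ with $X$ cofinal, then
$\colim_i (T \sqcup_{X_i} Y_i) \simeq \colim_i Y_i$.
The objects of $\sR(T)$ are compact among all retractive spaces over $T$,
so a cycle in $\sR(T)$ is nilpotent if and only if its colimit is $T$.
Hence $Y$ is cofinal if and only if $q(X \to Y)$ is.
Theorem~\ref{thm:product} now gives
\begin{equation}\label{eq:second}
(s, q) \colon F' \simeq F \times \Bcof(\sR(T)).
\end{equation}
Comparing the fibres of $s$ in \eqref{eq:first} and \eqref{eq:second},
we obtain $F \simeq \Bcof(\sR(T))$.
Theorem~\ref{thm:nil} finishes the proof.
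\end{proof}

\section{Isolated invariant sets with trivial index}\label{sect:trivial}

Let $\cI^0 \subset \cI$ be the union of the components on which the homotopy Conley index is trivial.
Write $\bN(\ast)$ for the Nil term of the one-point space.
We use the following known results:
\begin{itemize}
\item The topological Whitehead space $\mathrm{Wh}^{\mathrm{Top}}(S^1)$,
defined by the cofibre of the assembly map for $A(S^1)$,
is the product of two copies of a space $NA(\ast)$
(H\"uttemann--Klein--Vogell--Waldhausen--Williams~\cite{HKVWW01}).
\item We have $\Omega^\infty \bN(\ast) \simeq \Omega NA(\ast)$ (Klein--Williams~\cite[Main Thm.]{KW08}).
They use finitely dominated complexes.
This makes no difference, since the double suspension of such a complex is homotopy finite,
and suspension acts on $K$-theory by $-1$.
\item The groups $\pi_q \mathrm{Wh}^{\mathrm{Top}}(S^1)$ are torsion.
They vanish for $q \leqslant 1$,
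and are $\mathbb{F}_2$-vector spaces of countably infinite dimension for $q = 2, 3$
(Hesselholt~\cite[Introduction and Thm.~1]{Hes09}).
\item For an odd prime $p$, the $p$-torsion of $\pi_q NA(\ast)$ vanishes for $q < 2p-2$,
and is an $\mathbb{F}_p$-vector space of countably infinite dimension for $q = 2p-2$
(Grunewald--Klein--Macko~\cite[Thm.~1.2]{GKM08}).
\end{itemize}

\begin{defn}
A family $B \to \cI_n$ is \emph{stably removable} if, in $\cI_m$ for some $m \geqslant n$,
it is homotopic to a family whose invariant sets are all empty.
\end{defn}

\begin{cor}
\leavevmode
\begin{enumerate}
\item We have $\cI^0 \simeq \Omega^\infty \bN(\ast)$ and
$\cI^0 \times \cI^0 \simeq \Omega \mathrm{Wh}^{\mathrm{Top}}(S^1)$.
\item $\cI^0$ is connected, and its homotopy groups are torsion.
The groups $\pi_1 \cI^0$ and $\pi_2 \cI^0$ are $\mathbb{F}_2$-vector spaces of countably infinite dimension.
For an odd prime $p$, the first $p$-torsion occurs in $\pi_{2p-3} \cI^0$, and it is infinite.
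\item Let $B$ be a compact polyhedron.
The families over $B$ whose members have trivial homotopy Conley index
are classified, up to stabilization and homotopy, by $\bN(\ast)^0(B)$.
Such a family is stably removable if and only if its class is zero.
\end{enumerate}
\end{cor}
\begin{proof}
By Proposition~\ref{prop:classical},
$\cI^0$ is the inverse image under $\Conl$ of the component of the one-point space.
This component of $\cT$ is contractible, so $\cI^0$ is the fibre.
Thus, (1) and (2) follow from Theorem~\ref{thm:fibre} and the results above.
For (3), we have $[B, \cI] = \colim_n [B, \cI_n]$, since $B$ is a finite complex.
The pairs $(f, \varnothing)$ form a contractible subspace of $\cI_n$, and $\cI^0$ is connected.
Hence the stably removable families are those which are null-homotopic in $\cI^0$.
\end{proof}

The homotopy coherent Conley index is trivial on all these families.
Some non-zero classes can be seen by hand.

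\begin{ex}
Let $k \geqslant 1$.
Represent an element of the stable homotopy group $\pi_k^s$
by a map $a \colon \R^k \times \R^n \to \R^n \cup \{ \infty \}$
which equals $\infty$ outside a compact set.
Put $N = \{ |a| \leqslant 1 \}$, a compact subset of $S^k \times \R^n$.
By Tietze's theorem, there is a family of maps $f_b \colon \R^n \to \R^n$ $(b \in S^k)$
with $f_b(x) = a(b, x) / \varepsilon$ on $N$.
For small $\varepsilon > 0$, the boundary of $N$ is mapped outside $N$, so $N$ is isolating.
Since $N$ is empty over $b = \infty$, we obtain a map $S^k \to \cI^0$.

The fixed points in $N$ are the zeros of $\varepsilon x - a(b, x)$,
and this map is homotopic to $-a$ without zeros on the boundary of $N$.
Therefore, Dold's fixed point index~\cite{Dol74} of the family is $\pm [a] \in \pi_k^s$.
This index is invariant under homotopy and stabilization.
If $[a] \neq 0$, the family is not stably removable,
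although its homotopy coherent Conley index equals that of the empty family.
\end{ex}

\appendix

\part{Appendix}

\section{Two models of the cyclic nerve}\label{append:models}

The following comparison is standard (cf.\ \cite{AMR24}, \cite{HNS24}).
We include a proof for the reader's convenience.

\begin{lem}\label{lem:models}
The space $\Bcy(\Fin)$ of Definition~\ref{defn:cyclic-classical}
is equivalent to the space $\Bcy(\sC)$ of Definition~\ref{defn:cycles}.
\end{lem}
\begin{proof}
The category $\sC$ is the coherent nerve of $\Fin$.
For a bimodule $M$, let $B'(M)$ be the realization of
\[
[k] \mapsto \colim_{X \in \Fun([k], \sC)^\simeq} M(X_k, X_0).
\]
Then $B'(\Map_\ast) = \Bcy(\sC)$, and there is a natural map $\Bcy(\Fin; M) \to B'(M)$.
Both sides preserve homotopy colimits in $M$.
By the bar resolution, it suffices to treat
$M(X, Y) = \Map_\ast(X, V) \times \Map_\ast(W, Y)$ with $V, W \in \Fin$.
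In this case, both sides map to $\Map_\ast(W, V)$ by composition.
For the left-hand side, this map is an equivalence by the extra degeneracy.
For the right-hand side, its fibre over $W \to V$ is the realization
of the category of factorizations $W \to X \to V$, which has an initial object.
\end{proof}

\end{document}
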